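\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage{microtype}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\DeclareMathOperator{\FBL}{FBL}
\DeclareMathOperator{\FVL}{FVL}
\DeclareMathOperator{\id}{id}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
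\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Renorming projective Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B42, 46B03, 46M10, 54C55}
\keywords{Banach lattice, projectivity, equivalent norm, mapping telescope, neighbourhood retract, Dedekind completeness}
\begin{abstract}
We answer in the negative the question of de Pagter and Wickstead whether every $\infty$-projective Banach lattice is lattice isomorphic to a $1^+$-projective one. For every $\lambda>1$ we construct a separable $\lambda^+$-projective lattice whose lifting constant cannot be lowered by any equivalent lattice norm. We also construct a separable lattice whose lifting constant can be brought arbitrarily close to one, but not to one. The examples are $\ell_1$-sums of renormed $C(K)$-spaces over two-dimensional compacta. For Dedekind $\sigma$-complete lattices the answer is positive: such a lattice is $\infty$-projective precisely when it is lattice isomorphic to a countable $\ell_1$-sum of finite-dimensional lattices. Finally, every infinite-dimensional $\infty$-projective lattice contains a lattice copy of $\ell_1$ or of $C[0,1]$. This solves a problem of Avil\'es, Mart\'{\i}nez-Cervantes and Rodr\'{\i}guez Abell\'an.
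\end{abstract}
\maketitle

\section{Introduction}
The lifting property for lattice homomorphisms has an isomorphic and an almost isometric form. In the first, called $\infty$-projectivity, a lift may increase the norm by a fixed factor. In the second, called $1^+$-projectivity, that factor can be any number greater than one. De Pagter and Wickstead, who began the study of projective Banach lattices, asked whether the two forms agree up to an equivalent lattice norm \cite[Section~12]{dpw}. The question is recalled in the final section of \cite{amr}. Its counterpart for Banach spaces has a positive answer, because every projective Banach space is isomorphic to some $\ell_1(\Gamma)$ \cite{pelczynski,koethe}.

The closest earlier work is that of Kania and Niwi\'nski \cite{kn}. They showed that $\R\oplus_\infty\ell_1$ is $\infty$-projective but not $1^+$-projective, so the two classes differ. That lattice is isomorphic to $\ell_1$, and hence leaves the renorming question untouched. They also studied semiprojectivity, in which a lift is required only at some stage of a tower of quotients. Their characterisation of semiprojective $C(K)$-spaces supplies the idea on which we build. The neighbourhoods of a closed set form such a tower, and a lift to any stage is a weighted composition operator whose symbol is a neighbourhood retraction.

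Two further observations turn this idea into an obstruction to renorming. First, the argument can retain the norm. An equivalent lattice norm on $C(K)$ assigns a size to each point of $K$, namely the norm of the evaluation at that point. If the lifting constant is $\mu$, then small loops of size $t$ bound discs of size at most about $\mu t$. Secondly, filling a loop can create a new one. In a suitable two-dimensional complex, every disc bounded by one loop passes over a second loop, every disc bounded by the second passes over a third, and so on. A lifting problem requires only one of these steps at a time, whereas an equivalent norm must accommodate all of them.

Call a lattice \emph{$\lambda^+$-projective} if every factor greater than $\lambda$ is admissible. Our main result is the following.
\begin{maintheorem}\label{main:A}
The following assertions hold.
\begin{enumerate}
\item For every $\lambda>1$ there is a separable $\lambda^+$-projective Banach lattice that is not lattice isomorphic to any $\mu$-projective Banach lattice with $1<\mu<\lambda$. In particular, it is not lattice isomorphic to a $1^+$-projective lattice. Nor is it lattice isomorphic to a semiprojective lattice.
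\item For every $\lambda\geqslant1$ there is a separable Banach lattice that has an equivalent $\mu$-projective lattice norm for each $\mu>\lambda$, but has no equivalent $\lambda^+$-projective lattice norm.
\end{enumerate}
\end{maintheorem}
For a given $\infty$-projective lattice, the numbers $\lambda\geqslant1$ for which it has an equivalent $\lambda^+$-projective norm form a half-line. Theorem~\ref{main:A}, together with the projectivity of $\R$, shows that every open or closed half-line in $[1,\infty)$ occurs. The examples are $\ell_1$-sums of lattices with strong units. A single lattice with a strong unit cannot serve, as follows from the theorem of \cite{amr} on $C(K)$-spaces; see Remark~\ref{ell:unit}.

Order completeness also rules out a counterexample, and it allows a full classification.
\begin{maintheorem}\label{main:B}
For a Dedekind $\sigma$-complete Banach lattice $A$, the following conditions are equivalent:
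\begin{enumerate}
\item $A$ is $\infty$-projective;
\item $A$ is lattice isomorphic to a countable $\ell_1$-sum of finite-dimensional Banach lattices;
\item $A$ is lattice isomorphic to a $1^+$-projective Banach lattice.
\end{enumerate}
If $A$ is $\lambda$-projective, the isomorphism in \textup{(2)} can be chosen with distortion at most $6\lambda$.
\end{maintheorem}
Thus separability and order continuity are automatic in this class. For comparison, \cite[Theorem~5.5]{kn} shows that a separable semiprojective lattice with order-continuous norm is atomic, and that each sequence of distinct normalised atoms has an $\ell_1$-subsequence.

Avil\'es, Mart\'{\i}nez-Cervantes and Rodr\'{\i}guez Abell\'an found $\ell_1$-sequences in $\infty$-projective lattices that admit suitable homomorphisms into $c_0$ \cite[Theorem~1.2]{amr}. In the final section of that paper they asked whether every infinite-dimensional $\infty$-projective lattice contains a subspace isomorphic to $\ell_1$. The answer is positive.
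\begin{maintheorem}\label{main:C}
Let $A$ be an infinite-dimensional $\infty$-projective Banach lattice. If $A$ has a strong unit, it contains a lattice copy of $C[0,1]$. Otherwise it contains a lattice copy of $\ell_1$. In either case, $A$ contains a subspace isomorphic to $\ell_1$.
\end{maintheorem}
The proofs of Theorems~\ref{main:B} and~\ref{main:C} take place in a free Banach lattice. They combine connectedness arguments with a device from \cite[Section~2]{amr}, in which points of a cube are replaced by finitely supported ones.

\section{Definitions and elementary lifting facts}\label{sec:pre}
Scalars are real, and lattice homomorphisms are linear, hence bounded. A \emph{character} is a lattice homomorphism into $\R$. For a closed ideal $J$ of a Banach lattice $X$, the quotient map $X\to X/J$ is denoted by $Q$. For $e\in X_+$, we write $X_e$ for the principal ideal generated by $e$. If $e\ne0$, Kakutani's theorem identifies $X_e$, as a vector lattice, with a space $C(Z)$, where $Z$ is compact Hausdorff and $e$ corresponds to $\one$. For closed $F\subseteq Z$, the ideal of functions vanishing on $F$ is denoted by $I_F$. Our general references are \cite{ab,meyer-nieberg}.

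\begin{definition}\label{pre:proj}
Let $\lambda>1$. A Banach lattice $A$ is \emph{$\lambda$-projective} if every lattice homomorphism $T\colon A\to X/J$ into a quotient of a Banach lattice by a closed ideal can be written as $T=QS$, where $S\colon A\to X$ is a lattice homomorphism and $\|S\|\leqslant\lambda\|T\|$. For $\lambda\geqslant1$, it is \emph{$\lambda^+$-projective} if it is $\mu$-projective for all $\mu>\lambda$. It is \emph{$\infty$-projective} if it is $\lambda$-projective for some $\lambda$.
\end{definition}
The last property is invariant under lattice isomorphisms. Our negative results need only the following weaker form of lifting.

\begin{definition}\label{pre:semi}
Let $\mu>1$. A Banach lattice $A$ is \emph{$\mu$-semiprojective} if, whenever $B$ is a separable Banach lattice, $I_1\subseteq I_2\subseteq\cdots$ are closed ideals of $B$ and $I=\overline{\bigcup_nI_n}$, each lattice homomorphism $T\colon A\to B/I$ lifts, for some $n$, to a lattice homomorphism $A\to B/I_n$ of norm at most $\mu\|T\|$.
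\end{definition}
A $\mu$-projective lattice is $\mu$-semiprojective. The semiprojective lattices of \cite[Definition~2.1]{kn} are $\mu$-semiprojective for every $\mu>1$. Band projections are contractive lattice homomorphisms for every lattice norm, so $\mu$-semiprojectivity passes to projection bands.

\begin{lemma}\label{pre:disjoint}
Let $(y_n)$ be a disjoint sequence of positive elements in the unit ball of $X/J$, and let $\theta>1$. There is a disjoint sequence $(x_n)$ in $X_+$ with $Qx_n=y_n$ and $\|x_n\|\leqslant\theta$.
\end{lemma}
\begin{proof}
By \cite[Theorem~9.1]{dpw}, the $y_n$ have pairwise disjoint positive lifts $x_n'$. Choose any lifts $x_n''$ of norm at most $\theta$, and put $x_n=x_n'\wedge|x_n''|$.
\end{proof}

We use the classical description of lattice homomorphisms between spaces of continuous functions; a proof is given in \cite[Lemma~6.1]{kn}.
\begin{lemma}\label{pre:weighted}
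Let $K$ and $L$ be compact Hausdorff spaces, let $S\colon C(K)\to C(L)$ be a lattice homomorphism, and put $h=S\one$. There is a continuous map $r\colon\{h>0\}\to K$ such that $(Sf)(y)=h(y)f(r(y))$ whenever $f\in C(K)$ and $h(y)>0$.
\end{lemma}

The next lemma translates a lifting problem for $C(K)$ into an extension problem for maps into $K$.
\begin{lemma}\label{pre:principal}
Let $T\colon C(K)\to X/J$ be a nonzero lattice homomorphism, let $e\in X_+$ satisfy $Qe=T\one$, and identify $X_e$ with $C(Z)$. There are a closed set $F\subseteq Z$ and a continuous map $\phi\colon F\to K$ such that, for $x\in X_e$ and $f\in C(K)$,
\[
Qx=Tf\quad\Longleftrightarrow\quad x|_F=f\circ\phi.
\]
\end{lemma}
\begin{proof}
Since $\|x\|_X\leqslant\|e\|_X\|x\|_\infty$ on $X_e$, the ideal $J\cap X_e$ is closed in $C(Z)$. It therefore equals $I_F$ for a closed set $F$, which is nonempty because $Qe\ne0$. If $y\in X$ lifts $Tf$ and $c=\|f\|_\infty$, then $(y\wedge ce)\vee(-ce)$ is a lift in $X_e$. The lifts of $Tf$ in $X_e$ form a coset of $I_F$, so they have a common restriction to $F$. Assigning this restriction to $f$ defines a lattice homomorphism $C(K)\to C(F)$ that preserves $\one$. By Lemma~\ref{pre:weighted}, it is composition with a continuous map $\phi$.
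\end{proof}

\section{Neighbourhood extensions with norm control}\label{sec:nbhd}
Let $K$ be a compact Hausdorff space, and let $\|\cdot\|$ be a lattice norm on $C(K)$ equivalent to the supremum norm. Its \emph{point weight} is the function
\[
w(x)=\sup\{|f(x)|:f\in C(K),\ \|f\|\leqslant1\},\qquad x\in K.
\]
This function is positive, bounded and lower semicontinuous. The following proposition is a quantitative version of the argument in \cite[Theorem~6.3]{kn}; see also \cite[Proposition~11.7]{dpw}.

\begin{proposition}\label{nbhd:extension}
Suppose that $(C(K),\|\cdot\|)$ is $\mu$-semiprojective, with point weight $w$. Let $F$ be a nonempty closed subset of a compact metric space $Y$, and let $\phi\colon F\to K$ be a continuous map with $w\circ\phi\leqslant t$. For every $\mu'>\mu$, there are an open set $U\supseteq F$ and a continuous extension $r\colon U\to K$ of $\phi$ such that
\[
w\circ r\leqslant\mu't.
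\]
\end{proposition}
\begin{proof}
Put $Y_n=\{y\in Y:d(y,F)\leqslant1/n\}$. The ideals $I_{Y_n}$ of the separable lattice $C(Y)$ increase. Their union is dense in $I_F$, since for $f\in(I_F)_+$ and $\eps>0$ the function $(f-\eps\one)^+$ vanishes near $F$. With the supremum norms, $C(Y)/I_F=C(F)$ and $C(Y)/I_{Y_n}=C(Y_n)$ isometrically.

The lattice homomorphism $f\mapsto f\circ\phi$ from $(C(K),\|\cdot\|)$ into $C(F)$ has norm at most $t$. Hence, for some $n$, there is a lattice homomorphism $S\colon C(K)\to C(Y_n)$ with
\[
(Sf)|_F=f\circ\phi,\qquad \|Sf\|_\infty\leqslant\mu t\|f\|\qquad(f\in C(K)).
\]
Let $h$ and $r$ be given by Lemma~\ref{pre:weighted}. The first identity shows that $h=1$ and $r=\phi$ on $F$. Taking the supremum over the unit ball in the second relation gives $h(y)w(r(y))\leqslant\mu t$ whenever $h(y)>0$. It remains to restrict $r$ to the open set
\[
U=\{y\in Y:d(y,F)<1/n,\ h(y)>\mu/\mu'\}.\qedhere
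\]
\end{proof}

\section{Telescopes and controlled extension}\label{sec:telescope}
We now construct a complex in which each loop of a given chain can be filled, but only by passing over the next one. It is the mapping telescope of a map that is both surjective and null-homotopic.

Let $\D$ be the closed unit disc in the complex plane and $\T$ its boundary. Define
\[
p\colon\T\to\T,\qquad p(\mathrm e^{\mathrm it})=\mathrm e^{2\mathrm i|t|}\quad(|t|\leqslant\pi).
\]
This map is onto and fixes $1$. It is null-homotopic because it factors through $[0,\pi]$.

Fix an integer $N\geqslant2$. Let $C_0$ and $C_{N+1}$ be one-point spaces, and put $C_1=\cdots=C_N=\T$. Define $p_j\colon C_j\to C_{j+1}$ by letting $p_0$ have the value $1$, letting $p_j=p$ for $1\leqslant j<N$, and letting $p_N$ be the constant map. Form the disjoint union of the cylinders $C_j\times[j,j+1]$, $0\leqslant j\leqslant N$, and the point $C_{N+1}\times\{N+1\}$. The telescope $M$ is obtained by gluing each point $(z,j+1)$ of the $j$th cylinder to the point $(p_j(z),j+1)$ of the next piece.

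The second coordinate defines a continuous height function $\ell\colon M\to[0,N+1]$. We identify $\ell^{-1}(j)$ with $C_j$, denote the point of $C_0$ by $*$, and put $M_j=\{\ell\leqslant j\}$. Each $M_j$ is a finite CW complex. Sliding upwards along the cylinders gives a deformation retraction of $M_j$ onto $C_j$, with final map $\rho_j\colon M_j\to C_j$. In particular, $M=M_{N+1}$ is contractible.

\begin{lemma}\label{tel:topology}
The telescope has the following properties.
\begin{enumerate}
\item For $1\leqslant j\leqslant N$, the inclusion $\{\ell<j\}\to M_j$ is null-homotopic.
\item If $1\leqslant j<N$ and a continuous map $g\colon\D\to M$ restricts to the identity map from $\T$ onto $C_j$, then $C_{j+1}\subseteq g(\D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Define $\rho\colon\{\ell<j\}\to C_{j-1}$ to be $\rho_{j-1}$ on $M_{j-1}$, and by $\rho(z,s)=z$ for $j-1\leqslant s<j$. The inclusion is homotopic in $M_j$ to the restriction of $\rho_j$, which equals $p_{j-1}\circ\rho$. This map is null-homotopic, because $p_{j-1}$ is.

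(2) Define a continuous map $\kappa\colon M\to\D$ to be $\rho_j$ on $M_j$, to be zero on $\{\ell\geqslant j+1\}$, and by
\[
\kappa(z,s)=(j+1-s)z\qquad(z\in C_j,\ j<s<j+1).
\]
Then $\kappa\circ g\colon\D\to\D$ is the identity on $\T$. It is onto, since $\T$ is not a retract of $\D$. Each point of the open cylinder $\{j<\ell<j+1\}$ is the only point of $M$ with its value of $\kappa$. Thus $g(\D)$ contains the open cylinder. Being compact, it also contains the closure of that cylinder, and hence $p_j(C_j)=C_{j+1}$.
\end{proof}

We shall use the following case of Borsuk's homotopy extension theorem.
\begin{lemma}\label{tel:borsuk}
Let $P$ be a finite CW complex, and let $F$ be a closed subset of a compact Hausdorff space $Z$. Every null-homotopic map $F\to P$ extends continuously to $Z$.
\end{lemma}
\begin{proof}
A homotopy from a constant to the given map defines a continuous map $H$ on $(Z\times\{0\})\cup(F\times[0,1])$. The space $P$ is a neighbourhood retract of a Euclidean space \cite[Corollary~A.10]{hatcher}, so Tietze's theorem extends $H$ to a neighbourhood of this set. That neighbourhood contains $W\times[0,1]$ for some open $W\supseteq F$. Choose a continuous $u\colon Z\to[0,1]$ equal to one on $F$ and to zero outside $W$. Then $z\mapsto H(z,u(z))$ is the required extension.
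\end{proof}

For $\lambda>1$, define a continuous function $v\colon M\to[0,\lambda^N]$ by
\begin{equation}\label{tel:v}
v(y)=\begin{cases}
\ell(y),&\ell(y)\leqslant1,\\
\lambda^{\ell(y)-1},&\ell(y)\geqslant1.
\end{cases}
\end{equation}
It is a strictly increasing function of the height. It vanishes only at $*$, and equals $\lambda^{j-1}$ on $C_j$ for $j\geqslant1$. The essential feature of the next estimate is that it does not depend on $N$.

\begin{proposition}\label{tel:extension}
Let $F$ be a closed subset of a compact Hausdorff space $Z$, let $\phi\colon F\to M$ be continuous, and let $x\in C(Z)_+$ satisfy $x|_F=v\circ\phi$. For every $\theta>1$, there is a continuous extension $\psi\colon Z\to M$ of $\phi$ such that
\[
v\circ\psi\leqslant\theta\lambda x.
\]
\end{proposition}
\begin{proof}
Consider the increasing closed sets
\[
Z_j=\{z\in Z:x(z)\leqslant\lambda^{j-1}/\theta\}\quad(1\leqslant j\leqslant N),\qquad Z_{N+1}=Z.
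\]
We construct continuous maps $\psi_j\colon Z_j\to M_j$, each extending its predecessor, such that $\psi_j=\phi$ on $F\cap Z_j$.

The function $v$ maps the half-open arc $\{\ell<1\}$ homeomorphically onto $[0,1)$. Since $x<1$ on $Z_1$, there is a unique continuous map $\psi_1$ into this arc with $v\circ\psi_1=x|_{Z_1}$. It agrees with $\phi$ on $F\cap Z_1$.

Let $2\leqslant j\leqslant N+1$, and suppose that $\psi_{j-1}$ has been constructed. Together with $\phi$, it defines a continuous map on the closed set $Z_{j-1}\cup(F\cap Z_j)$. If $j\leqslant N$, this map takes values in $\{\ell<j\}$, because $\psi_{j-1}$ takes values in $M_{j-1}$ and $v\circ\phi<\lambda^{j-1}$ on $F\cap Z_j$. It is therefore null-homotopic in $M_j$, by Lemma~\ref{tel:topology}(1). If $j=N+1$, it is null-homotopic because $M$ is contractible. In both cases, Lemma~\ref{tel:borsuk} provides $\psi_j$.

Put $\psi=\psi_{N+1}$. On $Z_1$ we have $v\circ\psi=x$. On $Z_j\setminus Z_{j-1}$, where $2\leqslant j\leqslant N+1$, we have $v\circ\psi\leqslant\lambda^{j-1}$ and $x>\lambda^{j-2}/\theta$. This proves the estimate.
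\end{proof}

\section{Direct sums and the renorming obstruction}\label{sec:sums}
Proposition~\ref{nbhd:extension} gives information only near a closed set. To apply it to the loops $C_j$, we attach a null sequence of copies of the telescope at a common point. Let
\[
\Omega_N=\{(y_m)\in M^{\N}:y_m\ne*\text{ for at most one }m\}.
\]
This is a closed subset of $M^{\N}$, hence a compact metrisable space. Write $\pi_m\colon\Omega_N\to M$ for the $m$th coordinate and $i_m\colon M\to\Omega_N$ for the inclusion of the $m$th copy. Every neighbourhood of the point $o=(*,*,\ldots)$ contains $i_m(M)$ for all large $m$.

Fix $\lambda>1$, and let $v$ be given by~\eqref{tel:v}. The functions $v_m=v\circ\pi_m$ are continuous, positive and pairwise disjoint. For $f\in C(\Omega_N)$, put
\begin{equation}\label{sum:norm}
\|f\|_\lambda=\inf\Bigl\{a+\sum_mb_m:\ |f|\leqslant a\one+\sum_mb_mv_m\Bigr\},
\end{equation}
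where $a,b_m\geqslant0$ and only finitely many $b_m$ are nonzero. This is a lattice norm, and
\[
\lambda^{-N}\|f\|_\infty\leqslant\|f\|_\lambda\leqslant\|f\|_\infty.
\]
We denote the resulting separable Banach lattice by $A_{N,\lambda}$. The point weight of its norm is
\begin{equation}\label{sum:weight}
w(i_m(y))=\max\{1,v(y)\}\qquad(y\in M,\ m\in\N).
\end{equation}
Indeed, $\one$ and $v_m$ belong to the unit ball, while a majorant in~\eqref{sum:norm} has the value $a+b_mv(y)$ at $i_m(y)$.

\begin{lemma}\label{sum:lift}
Let $T\colon A_{N,\lambda}\to X/J$ be a contractive lattice homomorphism, let $\theta>1$, and let $e\in X_+$ satisfy $Qe=T\one$ and $\|e\|\leqslant\theta$. Then $T$ lifts to a lattice homomorphism $S\colon A_{N,\lambda}\to X$ with range in $X_e$ and $\|S\|\leqslant\theta^2\lambda$.
\end{lemma}
\begin{proof}
We may assume that $T\ne0$. Identify $X_e$ with $C(Z)$, and let $F\subseteq Z$ and $\phi\colon F\to\Omega_N$ be given by Lemma~\ref{pre:principal}. By Lemma~\ref{pre:disjoint}, the elements $Tv_m$ have pairwise disjoint positive lifts $x_m$ of norm at most $\theta$. Since $v_m\leqslant\lambda^N\one$, we may replace $x_m$ by $x_m\wedge\lambda^Ne$. Then $x_m\in C(Z)_+$ and
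\[
x_m|_F=v\circ(\pi_m\circ\phi).
\]
Proposition~\ref{tel:extension} gives continuous extensions $\psi_m\colon Z\to M$ of $\pi_m\circ\phi$ with $v\circ\psi_m\leqslant\theta\lambda x_m$.

In particular, $\psi_m(z)=*$ whenever $x_m(z)=0$. As the $x_m$ are disjoint, $\psi=(\psi_m)_{m\in\N}$ takes values in $\Omega_N$. It is continuous for the product topology, and it extends $\phi$. Thus $Sf=f\circ\psi$ defines a lattice homomorphism into $X_e$ with $QS=T$. Finally, if $|f|\leqslant a\one+\sum_mb_mv_m$, then
\[
|Sf|\leqslant ae+\theta\lambda\sum_mb_mx_m,
\qquad\text{so}\qquad
\|Sf\|\leqslant\theta^2\lambda\Bigl(a+\sum_mb_m\Bigr).
\]
Taking the infimum completes the proof.
\end{proof}

The passage to direct sums uses disjoint lifts of the units, as in \cite[Theorem~11.8]{dpw} and \cite[Theorem~4.4]{kn}.
\begin{proposition}\label{sum:projective}
If $1<\lambda_N\leqslant\lambda$ for all $N\geqslant2$, then $\bigl(\bigoplus_{N\geqslant2}A_{N,\lambda_N}\bigr)_{\ell_1}$ is $\lambda^+$-projective.
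\end{proposition}
\begin{proof}
Let $T$ be a contractive lattice homomorphism from the sum into $X/J$, and fix $\theta>1$. The images under $T$ of the units of the summands are pairwise disjoint. Choose pairwise disjoint positive lifts $e_N$ of norm at most $\theta$. By Lemma~\ref{sum:lift}, the restriction of $T$ to the $N$th summand has a lift $S_N$ with range in $X_{e_N}$ and norm at most $\theta^2\lambda$. The operator $S((f_N))=\sum_NS_Nf_N$ lifts $T$ and satisfies the same bound. It is a lattice homomorphism, because the ideals $X_{e_N}$ are pairwise disjoint.
\end{proof}

We turn to the lower estimate. It concerns arbitrary equivalent lattice norms, which need not have the form~\eqref{sum:norm}.

\begin{theorem}\label{sum:distortion}
Let $\|\cdot\|'$ be a $\mu$-semiprojective lattice norm on $C(\Omega_N)$ such that
\[
\|f\|_\lambda\leqslant\|f\|'\leqslant D\|f\|_\lambda\qquad(f\in C(\Omega_N)).
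\]
Then $D\geqslant(\lambda/\mu)^{N-1}$.
\end{theorem}
\begin{proof}
The point weight $w'$ of $\|\cdot\|'$ satisfies $w/D\leqslant w'\leqslant w$. Put
\[
t_j=\limsup_{m\to\infty}\ \sup_{y\in C_j}w'(i_m(y))\qquad(1\leqslant j\leqslant N).
\]
By~\eqref{sum:weight}, $t_1\leqslant1$ and $t_N\geqslant\lambda^{N-1}/D$. It is therefore enough to prove that
\begin{equation}\label{sum:step}
t_{j+1}\leqslant\mu t_j\qquad(1\leqslant j<N).
\end{equation}

Fix $j$, and let $t>t_j$ and $\mu'>\mu$. Choose $m_0$ such that $w'\leqslant t$ on $i_m(C_j)$ for all $m\geqslant m_0$. These circles converge to $o$, so lower semicontinuity gives $w'(o)\leqslant t$. Let $Y$ be the one-point compactification of $\{m\in\N:m\geqslant m_0\}\times\D$, and let
\[
F=\{\infty\}\cup\{(m,z)\in Y:z\in\T\}.
\]
Identifying $\T$ with $C_j$, define $\phi\colon F\to\Omega_N$ by $\phi(m,z)=i_m(z)$ and $\phi(\infty)=o$. This map is continuous, and $w'\circ\phi\leqslant t$. By Proposition~\ref{nbhd:extension}, it has a continuous extension $r\colon U\to\Omega_N$ to an open neighbourhood of $F$, with $w'\circ r\leqslant\mu't$.

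Since $\infty\in U$, the set $U$ contains the whole disc $\{m\}\times\D$ for all large $m$. For such $m$, Lemma~\ref{tel:topology}(2) applies to $z\mapsto\pi_m(r(m,z))$ and shows that $C_{j+1}\subseteq\pi_m(r(U))$. A point $y\in C_{j+1}$ differs from $*$, so its only preimage under $\pi_m$ is $i_m(y)$. Consequently, $i_m(C_{j+1})\subseteq r(U)$ for all large $m$, and $t_{j+1}\leqslant\mu't$. Letting $t\downarrow t_j$ and $\mu'\downarrow\mu$ proves~\eqref{sum:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:A}]
(1) The lattice $A=\bigl(\bigoplus_{N\geqslant2}A_{N,\lambda}\bigr)_{\ell_1}$ is separable, and it is $\lambda^+$-projective by Proposition~\ref{sum:projective}. Suppose that it is lattice isomorphic to a $\mu$-semiprojective lattice, where $1<\mu<\lambda$. Transporting and rescaling the norm, we obtain a $\mu$-semiprojective lattice norm on $A$ with $\|\cdot\|\leqslant\|\cdot\|'\leqslant D\|\cdot\|$ for some $D$. Each summand is a projection band, so the restriction of $\|\cdot\|'$ to it is $\mu$-semiprojective. Theorem~\ref{sum:distortion} gives $D\geqslant(\lambda/\mu)^{N-1}$ for every $N$, which is impossible. This excludes $\mu$-projective, $1^+$-projective and semiprojective lattices alike.

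(2) Put $\lambda_N=\lambda(1+N^{-1/2})$ and $A=\bigl(\bigoplus_{N\geqslant2}A_{N,\lambda_N}\bigr)_{\ell_1}$. Given $\mu>\lambda$, choose $\nu\in(\lambda,\mu)$. Only finitely many $\lambda_N$ exceed $\nu$. Replacing $\|\cdot\|_{\lambda_N}$ by $\|\cdot\|_\nu$ on the corresponding summands gives an equivalent lattice norm on $A$. It is $\mu$-projective by Proposition~\ref{sum:projective}.

If $A$ had a $\lambda^+$-projective lattice norm with $\|\cdot\|\leqslant\|\cdot\|'\leqslant D\|\cdot\|$, then Theorem~\ref{sum:distortion} would give $D\geqslant(\lambda_N/\mu)^{N-1}$ for all $N$ and all $\mu>\lambda$. Hence $D\geqslant(1+N^{-1/2})^{N-1}$ for every $N$, and the right-hand side is unbounded.
\end{proof}

The range of a contractive lattice homomorphic projection on the free Banach lattice $\FBL(\N)$ is $1^+$-projective. Any increase in the norm of the projection can destroy this conclusion, even up to isomorphism.
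\begin{corollary}\label{sum:retract}
For every $\eps>0$, there is an idempotent lattice homomorphism on $\FBL(\N)$ of norm at most $1+\eps$ whose range is not lattice isomorphic to a $1^+$-projective Banach lattice.
\end{corollary}
\begin{proof}
Take $A$ from Theorem~\ref{main:A}(1), with $1<\lambda<1+\eps$. Sending the generators to a dense sequence in the unit ball of $A$ gives a lattice homomorphism $q\colon\FBL(\N)\to A$ that identifies $A$ isometrically with a quotient. Lift $\id_A$ to a lattice homomorphism $s$ of norm at most $1+\eps$. Then $sq$ is idempotent, and its range is lattice isomorphic to $A$.
\end{proof}

\section{Dedekind \texorpdfstring{$\sigma$}{sigma}-complete lattices}\label{sec:complete}
We prove Theorem~\ref{main:B} in two steps. A connectedness argument shows that order intervals are compact, which produces a basis of atoms. We then divide this basis into consecutive blocks that form an $\ell_1$-sum.

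Recall from \cite{dpw,art} that $\FBL(\Gamma)$ can be realised as a lattice of positively homogeneous functions on $\ell_\infty(\Gamma)$, with the pointwise order and with generators $\delta_\gamma(x)=x(\gamma)$. The vector lattice $\FVL(\Gamma)$ generated by these functions is dense, and $|f(x)|\leqslant\|f\|\|x\|_\infty$. Thus each $f\in\FBL(\Gamma)$ is continuous on bounded sets for the topology of pointwise convergence. In particular, $f(x\one_G)\to f(x)$ as the finite set $G$ increases to $\Gamma$. The following description of the norm is essentially contained in \cite{dpw,troitsky}.

\begin{lemma}\label{com:domination}
If $f\in\FBL(\Gamma)$ and $\|f\|<c$, there are numbers $\alpha_\gamma\geqslant0$ with $\sum_\gamma\alpha_\gamma<c$ and $|f|\leqslant\sum_\gamma\alpha_\gamma|\delta_\gamma|$. Consequently, for every sequence $(y_n)$ in $\ell_\infty(\Gamma)$,
\begin{equation}\label{com:summing}
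\sum_n|f(y_n)|\leqslant\|f\|\sup_{\gamma\in\Gamma}\sum_n|y_n(\gamma)|.
\end{equation}
\end{lemma}
\begin{proof}
For $g\in\FVL(\Gamma)$, let $\rho(g)$ be the infimum of $\sum_\gamma\alpha_\gamma$ over the finitely supported nonnegative families with $|g|\leqslant\sum_\gamma\alpha_\gamma|\delta_\gamma|$. This is a lattice seminorm with $\rho(\delta_\gamma)\leqslant1$. The universal property, applied to the completion of $\FVL(\Gamma)/\ker\rho$, gives $\rho(g)\leqslant\|g\|$. Now write $f=\sum_kg_k$ with $g_k\in\FVL(\Gamma)$ and $\sum_k\|g_k\|<c$, and add nearly optimal majorants of the $|g_k|$. Evaluating the resulting majorant at the points $y_n$ gives~\eqref{com:summing}.
\end{proof}

A \emph{component} of a positive element $f$ is an element $b$ with $b\wedge(f-b)=0$.
\begin{lemma}\label{com:components}
The components of a positive element of $\FBL(\Gamma)$ form a totally bounded set.
\end{lemma}
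\begin{proof}
Let $f\geqslant0$ and $\eps>0$. Choose $g\in\FVL(\Gamma)$ with $\|f-g\|<\eps$, and let $G$ be a finite set of coordinates on which $g$ depends. By Lemma~\ref{com:domination}, $|f-g|\leqslant u$ for some $u=\sum_\gamma\alpha_\gamma|\delta_\gamma|$ with $\alpha_\gamma\geqslant0$ and $\|u\|<\eps$. Put
\[
V=\{x\in\ell_\infty(\Gamma):g(x)>u(x)\}.
\]
Then $f>0$ on $V$, and $f\leqslant2u$ outside $V$.

If $x\in V$, the segment from $x$ to $x\one_G$ lies in $V$, since $g$ is constant and $u$ is nonincreasing along it. On $\R^G$, the function $g-u$ is a finite maximum of finite minima of linear functionals. Hence $V\cap\R^G$ is a finite union of convex sets. It follows that $V$ has finitely many path components in the norm topology.

If $b$ is a component of $f$, then $b/f$ is continuous on $V$ with values in $\{0,1\}$. It is therefore constant on each path component, and only finitely many restrictions $b|_V$ occur. Two components $b,b'$ with the same restriction satisfy $|b-b'|\leqslant2u$, so $\|b-b'\|<2\eps$.
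\end{proof}

For the remainder of this section and the next, let $A$ be $\lambda$-projective and let $\Gamma$ be its closed unit ball. The lattice homomorphism $q\colon\FBL(\Gamma)\to A$ defined by $q\delta_\gamma=\gamma$ identifies $A$ isometrically with a quotient. Fix a lattice homomorphism
\[
s\colon A\to\FBL(\Gamma),\qquad qs=\id_A,\qquad\|s\|\leqslant\lambda.
\]
The characters $a\mapsto(sa)(x)$, $x\in\ell_\infty(\Gamma)$, separate the points of $A$. Conversely, a character $\chi$ of $A$ determines the point $x_\chi=\chi|_\Gamma\in\ell_\infty(\Gamma)$. Evaluation at $x_\chi$ agrees with $\chi q$ on the generators, and hence everywhere. In particular,
\begin{equation}\label{com:character}
(sa)(x_\chi)=\chi(a)\qquad(a\in A).
\end{equation}

\begin{proposition}\label{com:atomic}
If $A$ is Dedekind $\sigma$-complete, then its norm is order continuous and $A$ is the closed linear span of countably many atoms.
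\end{proposition}
\begin{proof}
Let $a\in A_+$. The isomorphic embedding $s$ takes components of $a$ to components of $sa$. By Lemma~\ref{com:components}, the components of $a$ form a totally bounded set. For $0\leqslant b\leqslant a$ and $n\in\N$, let $b_k$ be the projection of $a$ onto the band generated by $(b-\frac kna)^+$. As in Freudenthal's spectral theorem,
\[
\Bigl|b-\frac1n\sum_{k=1}^nb_k\Bigr|\leqslant\frac an.
\]
Thus $[0,a]$ is the closed convex hull of the components of $a$, and it is norm compact.

A Banach lattice with norm compact order intervals is atomic and has order-continuous norm \cite{walsh}. It is therefore the closed linear span of its normalised atoms, which are pairwise disjoint. Their images under $s$ are nonzero on pairwise disjoint nonempty open subsets of $[-1,1]^\Gamma$. This cube satisfies the countable chain condition, so there are only countably many normalised atoms.
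\end{proof}

The choice of blocks below follows the pattern of the Johnson--Zippin blocking technique \cite{jz}.
\begin{proposition}\label{com:blocking}
Suppose that $A$ has a basis $(a_n)$ of normalised atoms. There is a partition of $\N$ into consecutive finite intervals whose coordinate projections $R_k$ satisfy
\[
\|a\|\leqslant\sum_k\|R_ka\|\leqslant6\lambda\|a\|\qquad(a\in A).
\]
\end{proposition}
\begin{proof}
Let $\chi_n$ be the coordinate functionals, which are characters, and let $P_n$ be the basis projections. By~\eqref{com:character}, $(sa_n)(x_{\chi_n})=1$. Choose finite sets $G_n\subseteq\Gamma$ such that $y_n=x_{\chi_n}\one_{G_n}$ satisfies $(sa_n)(y_n)\geqslant1/2$. For $a\geqslant0$ we have $a\geqslant\chi_n(a)a_n$, and hence
\begin{equation}\label{com:half}
\chi_n(a)\leqslant2(sa)(y_n).
\end{equation}
Put $n_0=0$ and $n_1=1$. Given $n_k$, with $k\geqslant1$, let $H_k=\bigcup_{n\leqslant n_k}G_n$. This is a finite subset of $A$, so we can choose $n_{k+1}>n_k$ with
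\[
\|\gamma-P_{n_{k+1}}\gamma\|\leqslant2^{-k}\qquad(\gamma\in H_k).
\]
Let $R_k$ be the coordinate projection associated with $E_k=\{n_{k-1}+1,\ldots,n_k\}$.

Only the upper estimate needs proof, and we may assume that $a\geqslant0$. Choose $\beta_n\geqslant0$ such that each functional $\varphi_k=\sum_{n\in E_k}\beta_n\chi_n$ has norm at most one and satisfies $\varphi_k(a)=\|R_ka\|$. For $\gamma\in\Gamma$, put $c_k=\sum_{n\in E_k}\beta_n|y_n(\gamma)|$. Then $c_k=0$ if $\gamma\notin H_k$, and in all cases
\[
c_k\leqslant\varphi_k(|\gamma|)\leqslant\|R_k\gamma\|\leqslant1.
\]
If $k_0$ is the least index with $\gamma\in H_{k_0}$, then for $k\geqslant k_0+2$ we also have
\[
c_k\leqslant\|\gamma-P_{n_{k-1}}\gamma\|\leqslant2^{-(k-2)}.
\]
Thus $\sum_kc_k\leqslant3$ for every $\gamma$. By~\eqref{com:half} and~\eqref{com:summing},
\[
\sum_k\|R_ka\|=\sum_n\beta_n\chi_n(a)\leqslant2\sum_n(sa)(\beta_ny_n)\leqslant6\|sa\|\leqslant6\lambda\|a\|.\qedhere
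\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:B}]
Assume~(1). By Proposition~\ref{com:atomic}, either $A$ is finite-dimensional or it has a basis of normalised atoms. In the second case, Proposition~\ref{com:blocking} shows that $a\mapsto(R_ka)_k$ is a lattice isomorphism onto $\bigl(\bigoplus_kR_kA\bigr)_{\ell_1}$ of distortion at most $6\lambda$. This proves~(2) and the final assertion.

Finite-dimensional Banach lattices are $1^+$-projective, and so are countable $\ell_1$-sums of $1^+$-projective lattices with topological order units \cite[Theorems~11.1 and~11.8]{dpw}. Hence (2) implies~(3). Finally, (3) implies~(1) by the isomorphic invariance of $\infty$-projectivity.
\end{proof}

\section{Copies of \texorpdfstring{$\ell_1$}{l1}}\label{sec:ell}
The two cases of Theorem~\ref{main:C} have different sources. With a strong unit, a neighbourhood retraction supplies a nontrivial connected set. Without one, we find an absolutely summable sequence of characters. We retain the notation $A$, $\lambda$, $\Gamma$ and $s$ from the preceding section.

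\begin{proposition}\label{ell:with-unit}
If $A$ is infinite-dimensional and has a strong unit, then it contains a lattice copy of $C[0,1]$.
\end{proposition}
\begin{proof}
The lattice $A$ is isomorphic to $C(K)$ for an infinite compact Hausdorff space $K$. Embed $K$ in a Tychonoff cube $Y$, and lift the identity of $C(K)$ through the restriction map $C(Y)\to C(K)$. Lemma~\ref{pre:weighted} gives a retraction $r\colon U\to K$ from an open subset of $Y$ containing $K$.

The connected components of $U$ are open, so finitely many of them cover $K$. Their images under $r$ are connected and also cover $K$. As $K$ is infinite, one of these images contains two distinct points. A continuous function $K\to[0,1]$ with the values $0$ and $1$ at these points is onto. Composition with it embeds $C[0,1]$ isometrically as a sublattice of $C(K)$.
\end{proof}

\begin{remark}\label{ell:unit}
The retraction in this proof shows that $K$ is an absolute neighbourhood retract. By \cite[Theorem~1.4]{amr}, $C(K)$ is then $1^+$-projective in the supremum norm. The renorming question therefore has a positive answer for lattices with a strong unit. Theorem~\ref{sum:distortion} shows that the distortion cannot be bounded in terms of the lifting constant, in contrast with Theorem~\ref{main:B}.
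\end{remark}

\begin{proposition}\label{ell:without-unit}
If $A$ is nonzero and has no strong unit, then it contains a lattice copy of $\ell_1$.
\end{proposition}
\begin{proof}
For every $u\in A_+$ and $\eta>0$, there is a norm-one character $\chi$ with $\chi(u)<\eta$. Otherwise every character would vanish on $(\eta|a|-\|a\|u)^+$ for each $a\in A$. Since characters separate points, $u$ would be a strong unit.

Put $G_0=\varnothing$. Inductively choose a norm-one character $\chi_n$ and a positive element $a_n$ of the unit ball such that
\[
\chi_n\Bigl(\sum_{\gamma\in G_{n-1}}|\gamma|\Bigr)<2^{-n},\qquad\chi_n(a_n)>\frac12.
\]
Using~\eqref{com:character}, choose a finite set $G_n$ with $G_{n-1}\subseteq G_n\subseteq\Gamma$ such that $y_n=x_{\chi_n}\one_{G_n}$ satisfies $(sa_n)(y_n)>1/2$. If $\gamma$ first occurs in $G_m$, then $y_n(\gamma)=0$ for $n<m$, $|y_m(\gamma)|\leqslant1$, and $|y_n(\gamma)|\leqslant2^{-n}$ for $n>m$. By~\eqref{com:summing}, the characters $\varphi_n(a)=(sa)(y_n)$ therefore satisfy
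\begin{equation}\label{ell:summable}
\sum_n|\varphi_n(a)|\leqslant2\lambda\|a\|\quad(a\in A),\qquad\varphi_n(a_n)>\frac12.
\end{equation}

In particular, $\varphi_n\to0$ pointwise. Passing to a subsequence, we may assume that $\varphi_n(4^n\sum_{k<n}a_k)<1/8$ for all $n$. We now apply a standard disjointification \cite[Lemma~4.35]{ab}. Put
\[
c=\sum_k2^{-k}a_k,\qquad b_n=\Bigl(a_n-4^n\sum_{k<n}a_k-2^{-n}c\Bigr)^+.
\]
For $k<n$ we have $b_k\leqslant(a_k-4^{-n}a_n)^+$ and $b_n\leqslant4^n(4^{-n}a_n-a_k)^+$, so the $b_n$ are pairwise disjoint. Moreover, $\|b_n\|\leqslant1$, and $\varphi_n(b_n)\geqslant1/4$ for all large $n$. Discard the remaining terms. By~\eqref{ell:summable}, every finitely supported scalar sequence $(t_n)$ satisfies
\[
\sum_n|t_n|\geqslant\Bigl\|\sum_nt_nb_n\Bigr\|=\Bigl\|\sum_n|t_n|b_n\Bigr\|\geqslant\frac1{2\lambda}\sum_n|t_n|\varphi_n(b_n)\geqslant\frac1{8\lambda}\sum_n|t_n|.
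\]
Thus the closed linear span of the $b_n$ is a sublattice lattice isomorphic to $\ell_1$.
\end{proof}

Theorem~\ref{main:C} follows from Propositions~\ref{ell:with-unit} and~\ref{ell:without-unit}, since $C[0,1]$ contains an isometric copy of every separable Banach space.

\section{Further questions}\label{sec:questions}
The construction in Section~\ref{sec:telescope} depends on a surjective null-homotopic self-map of the circle. The zero-dimensional sphere has no such map, so the argument has no direct analogue for graphs.
\begin{question}\label{q:dimension}
Let $K_n$ be compact metric spaces of dimension at most one, and give each $C(K_n)$ an equivalent lattice norm. If their $\ell_1$-sum is $\infty$-projective, must it be lattice isomorphic to a $1^+$-projective lattice?
\end{question}
Theorem~\ref{main:A} gives a negative answer when two-dimensional spaces are allowed. For zero-dimensional spaces the answer is positive: the proof of Proposition~\ref{ell:with-unit} forces each $K_n$ to be finite.

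Our obstruction also relies on the topology of the set of characters. For the free Banach lattice $\FBL[E]$ generated by a Banach space $E$, this set is the linear space $E^*$, whose balls are convex.
\begin{question}\label{q:free}
If $\FBL[E]$ is $\infty$-projective, must it be lattice isomorphic to a $1^+$-projective Banach lattice?
\end{question}
Here the new lattice norm is not required to come from an equivalent norm on $E$.

\end{document}
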